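\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage[matrix,arrow]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\fp}{fp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pres}{pres}
\DeclareMathOperator{\sub}{sub}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\Z}{\mathcal Z}
\renewcommand{\leq}{\leqslant}
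\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Singular compactness in arbitrary categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beke and Rosick\'y proved Shelah's singular compactness theorem for the image of a functor with values in a finitely accessible category. We prove it with no assumption on the target category. It follows that the cellular form of the theorem holds in every cocomplete category, and that singular compactness applies to Banach spaces, $C^*$-algebras and cofibrant objects of combinatorial model categories. At sufficiently large strong limit cardinals we weaken two further hypotheses, for accessible targets with filtered colimits: only countable chains of small free objects need to have free colimits, and the extension property for bases can be replaced by a closure property of the image. An example shows that chains of bounded length do not suffice in general.
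\end{abstract}
\maketitle

\section*{Introduction}
Shelah's singular compactness theorem \cite{S1} says that, for many notions of freeness, a structure of singular cardinality is free as soon as enough of its smaller substructures are. Axioms under which this holds were given by Shelah \cite{S1,S2}, by Hodges \cite{H} and, for modules, by Eklof and Mekler \cite{EM}. All of them concern systems of subsets of a set. Beke and Rosick\'y \cite{BR} replaced the set system by a functor $F:\A\to\B$. The objects of $\A$ serve as bases, and an object of $\B$ is free when it lies in the image of $F$.

Their proof takes place in a presheaf category, where one can enumerate elements and intersect subobjects, and is then carried over to $\B$ along a comparison functor. This reaches finitely accessible categories and abstract elementary classes, and they note that they have no characterization of the possible targets. The method leaves out, for instance, Banach spaces, where the colimit of a countable chain is usually larger than its union. The later account \cite[4.11]{V} also assumes finite accessibility. Our first result is that every category is a possible target.

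\textsl{Singular compactness (arbitrary target):} Let $\A$ be $\mu$-accessible with filtered colimits, let $\B$ be any category, and let $F:\A\to\B$ preserve filtered colimits and $\mu$-presentable objects. Suppose that $F$-structures extend along morphisms. Let $\lambda>\mu$ be singular and $X$ a $\lambda^+$-presentable object. Then $X$ is free if and only if, for unboundedly many regular $\kappa<\lambda$, it is the colimit of a $\kappa$-directed diagram of $\kappa$-presentable objects in which every chain of length $\kappa$ has a free colimit.

This contains the main theorem of \cite{BR}. Besides finite accessibility, it removes the existence of filtered colimits in $\B$, the requirement that the approximating objects be subobjects, and the requirement that $\lambda$ exceed the number of morphisms between finitely presentable objects.

Two hypotheses remain from \cite{H}, \cite{EM} and \cite{BR}: freeness along long chains, and the extension of bases. Our second result weakens both. As far as we know it is new even for modules.

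\textsl{Singular compactness (countable chains):} Suppose that $\B$ is also accessible with filtered colimits, and that $\lambda$ is a sufficiently large singular strong limit cardinal. If diagrams as above exist for all large successor cardinals $\kappa<\lambda$, but only their countable chains are required to have free colimits, then $X$ is the colimit of a smooth chain of morphisms from the image of $F$. This does not use the extension property. With the extension property, $X$ is free.

The precise statements are Theorems \ref{main} and \ref{countable}. Example \ref{sharp} shows that in the generality of the first theorem the length of the chains cannot be bounded below $\lambda$. Both results have a cellular form, Theorem \ref{cellular}. The first part of it holds in every cocomplete category, whereas \cite{BR} treats locally finitely presentable ones.

Several ingredients are borrowed. The use of elementary submodels and of a rank function in this subject is due to Shelah \cite{S1,S2}. So is the overall plan, followed in \cite{H} and \cite{BR}, of playing $\cf\lambda$ games of length $\omega$ at once. Restriction to elementary submodels has been developed for locally presentable categories, with a different aim, by Cox, Kamsma and Rosick\'y \cite{CKR}. The proof of the second theorem was suggested by the unfolding of games in descriptive set theory \cite[\S21]{K}. What frees the argument from assumptions on $\B$ is that we intersect models with the \textsl{index categories} of diagrams, and that the games are played with lifting problems. Every colimit that is needed in $\B$ then comes from $\A$ or from the hypothesis on $X$.

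\section{The main theorems}
Categories are locally small and diagrams are small. The letters $\mu$ and $\kappa$ denote uncountable regular cardinals. An object is $\kappa$-presentable if its hom-functor preserves those $\kappa$-filtered colimits that exist. For accessible categories we refer to \cite{AR}. If $\A$ is accessible, $\pres_\kappa\A$ is a small full subcategory with one object from each isomorphism class of $\kappa$-presentable objects. We write $\card(\C)$ for the number of morphisms of a small category $\C$.

\begin{defn}
A functor $F:\A\to\B$ is \textsl{$\mu$-admissible} if $\A$ is $\mu$-accessible and has filtered colimits, and $F$ preserves filtered colimits and $\mu$-presentable objects.

An object of $\B$ is \textsl{free} if it is isomorphic to some $FU$. A morphism of $\B$ is \textsl{free} if it is isomorphic, in the category of arrows, to some $Ff$.
\end{defn}

Nothing is asked of $\B$ here. The next definition is \cite[1.1]{BR}.

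\begin{defn}
\textsl{$F$-structures extend along morphisms} if for every free morphism $g:Y\to Y'$ and every isomorphism $i:FU\to Y$ there are $f:U\to U'$ and an isomorphism $j:FU'\to Y'$ with $j\circ Ff=g\circ i$.
\end{defn}

\begin{defn}\label{kfree}
Let $\delta$ be an infinite regular cardinal. An object $X$ of $\B$ is \textsl{$(\kappa,\delta)$-free} if it is the colimit of a $\kappa$-directed diagram $(V_p)_{p\in P}$ of $\kappa$-presentable objects such that, for every weakly increasing sequence $(p_\alpha)_{\alpha<\delta}$ in $P$, the colimit $\colim_{\alpha<\delta}V_{p_\alpha}$ exists and is free.
\end{defn}

Constant sequences show that each $V_p$ is free. The maps $V_p\to X$ need not be monomorphisms, and the colimits of chains need not occur in the diagram. For a module over a ring of size at most $\kappa$, a closed unbounded family of free submodules of size $\kappa$ witnesses $(\kappa^+,\kappa)$-freeness. The dense $\kappa$-filters of \cite{BR} witness $(\kappa,\kappa)$-freeness; see \S\ref{compare}.

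\begin{thm}\label{main}
Let $\B$ be any category and $F:\A\to\B$ a $\mu$-admissible functor such that $F$-structures extend along morphisms. Let $\lambda>\mu$ be singular and let $X\in\B$ be $\lambda^+$-presentable. The following are equivalent:
\begin{itemize}
\item[(a)] $X$ is free;
\item[(b)] $X$ is $(\kappa,\kappa)$-free for unboundedly many regular $\kappa<\lambda$;
\item[(c)] $X$ is $(\kappa^+,\kappa)$-free for unboundedly many regular $\kappa<\lambda$.
\end{itemize}
\end{thm}

A chain $(X_i)_{i<\theta}$ is \textsl{smooth} if $X_j=\colim_{i<j}X_i$ for all limit ordinals $j<\theta$. Its \textsl{links} are the morphisms $X_i\to X_{i+1}$.

\begin{thm}\label{countable}
Let $\B$ be $\mu$-accessible with filtered colimits and $F:\A\to\B$ a $\mu$-admissible functor. Let $\lambda$ be a singular strong limit cardinal with
\begin{equation}\label{bound}
\mu+\card(\pres_\mu\A)+\card(\pres_\mu\B)<\lambda .
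\end{equation}
Let $X\in\B$ be $\lambda^+$-presentable and $((2^\rho)^+,\omega)$-free for unboundedly many cardinals $\rho<\lambda$. Then $X$ is the colimit of a smooth chain of length $\cf\lambda$ with free links.

In particular, $X$ is free if all smooth chains with free links have free colimits, as is the case when $F$-structures extend along morphisms.
\end{thm}

Section 2 explains how filtered diagrams behave when cut down to elementary submodels. In Section 3 the hypotheses of each theorem are turned into winning strategies in a game. Section 4 builds a smooth chain from these strategies, which proves both theorems, and then gives examples. Section 5 treats cellular objects.

\section{Preliminaries on filtered diagrams}
In Sections 2--4, $F:\A\to\B$ is $\mu$-admissible.

\subsection{Admissible functors}
The first two lemmas are essentially \cite[2.1 and 2.4]{BR}. We include the proofs to show that they require nothing of $\B$.

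\begin{lemma}\label{raise}
Let $\kappa\geq\mu$. Then $F$ is $\kappa$-admissible, and every free object is $(\kappa,\delta)$-free for all $\delta$.
\end{lemma}

\begin{proof}
Write $U\in\A$ as a colimit of $\mu$-presentable objects over a directed poset $Q$. Let $P$ be the set of directed subsets of $Q$ of size less than $\kappa$, and let $U_p$ be the colimit over $p\in P$. Then $P$ is $\kappa$-directed and $U=\colim_pU_p$. Both $U_p$ and $FU_p$ are colimits of diagrams of $\mu$-presentable objects of size less than $\kappa$, so they are $\kappa$-presentable \cite[1.16]{AR}. Up to isomorphism only a set of objects $U_p$ arises, so $\A$ is $\kappa$-accessible. A $\kappa$-presentable $U$ is a retract of some $U_p$, so $FU$ is $\kappa$-presentable. Finally, since $F$ preserves filtered colimits, the diagram $(FU_p)$ shows that $FU$ is $(\kappa,\delta)$-free.
\end{proof}

\begin{lemma}\label{smooth}
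If $F$-structures extend along morphisms, then a smooth chain $(X_i)_{i<\theta}$ of limit length with free links has a colimit, and this colimit is free.
\end{lemma}

\begin{proof}
Construct a smooth chain $(U_i)$ in $\A$ with natural isomorphisms $FU_i\cong X_i$. One can start because $X_0$ is free. At successor steps use the extension property, and at limit steps the preservation of filtered colimits. Then $F(\colim_iU_i)$ is a colimit of $(X_i)$.
\end{proof}

\subsection{Absorbing functors}
A functor $\pi:\E\to\C$ is final if each comma category $c/\pi$ is non-empty and connected. In that case cocones on a diagram $C:\C\to\B$ correspond bijectively to cocones on $C\pi$. So if one of the two diagrams has a colimit, the other has the same colimit.

Borrowing a word from Fra\"\i ss\'e theory, we call $\pi$ \textsl{absorbing} if for every $e\in\E$ and $u:\pi e\to c$ there are $h:e\to e'$ and $v:c\to\pi e'$ with $vu=\pi h$.

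\begin{lemma}\label{absorb}
\textup{(a)} An absorbing functor between filtered categories is final.

\textup{(b)} Let $\B_0$ be a small full subcategory of any category, consisting of $\kappa$-presentable objects. Let $Y$ be the colimit of a $\kappa$-filtered diagram $D$ with index category $\D$ and values in $\B_0$. Then $\B_0/Y$ is $\kappa$-filtered and the induced functor $\D\to\B_0/Y$ is absorbing. Hence $Y$ is the colimit of the projection from $\B_0/Y$.
\end{lemma}

\begin{proof}
(a) Given $c$, choose any $e$ and a cospan $c\to c'\leftarrow\pi e$. Absorbing its second leg gives a morphism $c\to c'\to\pi e'$, so $c/\pi$ is non-empty. Since $\E$ is filtered, for connectedness it suffices to consider $u_1,u_2:c\to\pi e$. Choose $u:\pi e\to c'$ with $uu_1=uu_2$, and then $h,v$ with $vu=\pi h$. Then $\pi h\circ u_1=\pi h\circ u_2$.

(b) Let $\iota_d:Dd\to Y$ be the colimit cocone. For $B\in\B_0$ we have $\hom(B,Y)=\colim_d\hom(B,Dd)$. So fewer than $\kappa$ objects of $\B_0/Y$ map to a single $\iota_d$, and fewer than $\kappa$ parallel morphisms into $\iota_d$ are coequalized by some $Dh$. Thus $\B_0/Y$ is $\kappa$-filtered. Given $u:\iota_d\to b$, choose $h_1:d\to d_1$ and $v_1:b\to\iota_{d_1}$, and then $h_2:d_1\to d_2$ such that $Dh_2$ coequalizes $v_1u$ and $Dh_1$. Take $h=h_2h_1$ and $v=Dh_2\circ v_1$.
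\end{proof}

\subsection{Restriction to elementary submodels}
By a \textsl{model} we mean an elementary substructure $N$ of $(H(\chi),\in,<^*)$. Here $<^*$ is a well-ordering, and $\chi$ is a regular cardinal so large that $H(\chi)$ contains the sets under discussion. We use the following standard facts. Fewer than $\kappa$ elements of $H(\chi)$ always lie in a model $N$ of size less than $\kappa$ such that $N\cap\kappa$ is an ordinal. If $N\cap\kappa$ is an ordinal, every element of $N$ of size less than $\kappa$ is a subset of $N$. If $\eta$ is a cardinal and $\eta+1\subseteq N$, every element of $N$ of size at most $\eta$ is a subset of $N$.

For a small category $\D\in N$, the objects and morphisms lying in $N$ form a subcategory $\D\cap N$. Elementarity will be applied only to statements about small categories and functors between them. Colimits are always formed in $\A$ or $\B$ themselves.

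\begin{lemma}\label{trace}
If a model $N$ contains an absorbing functor $\E\to\C$ between small filtered categories, then $\E\cap N$ and $\C\cap N$ are filtered, and $\E\cap N\to\C\cap N$ is final.
\end{lemma}

\begin{proof}
Being filtered and being absorbing both assert that certain finite configurations can be extended by finitely many morphisms. They pass to $N$ by elementarity. Apply Lemma \ref{absorb}(a).
\end{proof}

Let $\sub_\kappa\D$ be the poset of subcategories of $\D$ with fewer than $\kappa$ morphisms. For a diagram $D$ on $\D$ and a subcategory $S$, let $D[S]$ denote the colimit of the restriction of $D$ to $S$, if it exists. If $S$ is a directed union of subcategories $S_t$ and all $D[S_t]$ exist, then cocones on $D|_S$ are the same as cocones on $(D[S_t])_t$. So $D[S]=\colim_tD[S_t]$ whenever either side exists.

\begin{lemma}\label{size}
Let $\eta$ be an infinite cardinal and $D:\D\to\B$ a non-empty diagram of $\eta^+$-presentable objects with an $\eta^+$-presentable colimit $Y$. Suppose that $D[S]$ exists for cofinally many $S\in\sub_{\eta^+}\D$. Then there is a set $z$ such that, for every model $N$ with $z\in N$ and $\eta+1\subseteq N$, the restricted cocone exhibits $Y$ as $D[\D\cap N]$.
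\end{lemma}

\begin{proof}
The $S\in\sub_{\eta^+}\D$ for which $D[S]$ exists form an $\eta^+$-directed poset $\Lambda$, and $Y=\colim_{S\in\Lambda}D[S]$. So for some $R\in\Lambda$ the map $r:D[R]\to Y$ has a section $s$. Let $d\in\D$. Since $Dd$ is $\eta^+$-presentable, there is $R_d\in\Lambda$ containing $R$ and $d$ such that
\[ Dd\xrightarrow{\iota_d}Y\xrightarrow{s}D[R]\longrightarrow D[R_d] \]
is the coprojection of $Dd$; indeed these two maps agree after composition into $Y$. Let $z$ consist of $\D$ and the function $d\mapsto R_d$.

Let $N$ be as stated and $S=\D\cap N$. Then $S$ is non-empty, and $R\subseteq R_d\subseteq S$ for all $d\in S$. A cocone $(w_d:Dd\to W)_{d\in S}$ induces $w_R:D[R]\to W$. Since it also induces a map on $D[R_d]$, we have $w_Rs\iota_d=w_d$ for all $d\in S$. If $w:Y\to W$ is any map with $w\iota_d=w_d$ for all $d\in S$, then $wr=w_R$, so $w=w_Rs$.
\end{proof}

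\section{Lifting games}
\subsection{The game}
Fix $X\in\B$. A \textsl{$\kappa$-problem} for a morphism $y:Y\to X$ is a triple $(b,u,c)$ of morphisms $b:B\to Y$, $u:B\to B'$, $c:B'\to X$, where $yb=cu$ and $B,B'$ are $\kappa$-presentable. A morphism $g:(Y,y)\to(Y',y')$ of $\B/X$ \textsl{solves} the problem if there is a diagonal $v$ making both triangles commute in
\[ \xymatrix{ B\ar[r]^b\ar[d]_u & Y\ar[r]^g & Y'\ar[d]^{y'}\\
B'\ar[rr]_c\ar@{-->}[urr]^v && X. } \]
If $g$ solves a problem, so does every composite $g'g$ in $\B/X$. The morphism $y:(Y,y)\to(X,\id)$ solves all problems for $y$.

\begin{lemma}\label{solve}
Let $(\iota_d:Dd\to W)$ be a $\kappa$-filtered colimit, regarded as lying over $X$ by means of a map $w:W\to X$. Let $g:Y\to Dd$, and let $\Gamma$ be a set of fewer than $\kappa$ $\kappa$-problems for $w\iota_dg$, all solved by $\iota_dg$. Then there is $h:d\to d'$ such that $Dh\circ g$ solves all problems in $\Gamma$.
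\end{lemma}

\begin{proof}
Let $v:B'\to W$ be a diagonal for $\gamma=(b,u,c)\in\Gamma$. As $B'$ is $\kappa$-presentable, $v=\iota_{d_\gamma}v'$ for some $v'$ and some $d_\gamma$ that admits a morphism $h_\gamma:d\to d_\gamma$. The maps $v'u$ and $Dh_\gamma\circ gb$ agree in $W$. As $B$ is $\kappa$-presentable, after moving further along the diagram we may assume that they are equal. Then $Dh_\gamma\circ g$ solves $\gamma$. Choose $h$ factoring through every $h_\gamma$.
\end{proof}

The comma category $F/X$ has as objects the pairs $(U,x)$ with $U\in\A$ and $x:FU\to X$. In our game one player builds an $\omega$-chain in $F/X$. Before each step her opponent names fewer than $\kappa$ problems, which that step has to solve.

\begin{defn}
A \textsl{$\kappa$-strategy} for $X$, with respect to $F$, is a non-empty class of morphisms of $F/X$, called \textsl{moves}, with the following property. If $(U,x)$ is the codomain of a move and $\Gamma$ is a set of fewer than $\kappa$ $\kappa$-problems for $x$, then there is a move $f$ with domain $(U,x)$ such that $Ff$ solves all problems in $\Gamma$.
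\end{defn}

Strategies will come from the determinacy of closed games, in the following form.

\begin{lemma}\label{rank}
Let $\Pi$ be a set of ``positions''. Suppose that each position has a class of ``challenges'', and each challenge to a position has a set of ``answers'' in $\Pi$. Then one of the following holds.
\begin{itemize}
\item[(1)] There is a non-empty $\Pi_\infty\subseteq\Pi$ such that every challenge to a position in $\Pi_\infty$ has an answer in $\Pi_\infty$.
\item[(2)] One can choose a challenge $\tau(s)$ to each position $s$ so that there is no infinite sequence $(s_n)$ in which each $s_{n+1}$ answers $\tau(s_n)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\Pi_0=\Pi$, let $\Pi_{\xi+1}$ consist of the positions in $\Pi_\xi$ all of whose challenges have an answer in $\Pi_\xi$, and intersect at limits. If the eventual value is non-empty, (1) holds. Otherwise each $s$ lies in $\Pi_\xi\setminus\Pi_{\xi+1}$ for a unique $\xi$, its rank. Let $\tau(s)$ be a challenge with no answer in $\Pi_\xi$. Every answer to it has smaller rank than $s$.
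\end{proof}

\subsection{Strategies from long chains}
We pass through an intermediate condition, modelled on Shelah's hypothesis $(*)_2$ in the introduction to \cite{S2}.

\begin{defn}
$X$ is \textsl{often $\kappa$-free} if it is the colimit of a $\kappa$-filtered diagram $D:\D\to\B$ of $\kappa$-presentable objects with the following property. For every function $\sigma:\sub_\kappa\D\to\sub_\kappa\D$ there is a smooth chain $(S_\alpha)_{\alpha<\kappa}$ in $\sub_\kappa\D$ such that $\sigma(S_\alpha)\subseteq S_{\alpha+1}$ for all $\alpha$, and $D[\bigcup_\alpha S_\alpha]$ exists and is free.
\end{defn}

\begin{prop}\label{often}
Let $\kappa\geq\mu$. If $X$ is $(\kappa,\kappa)$-free or $(\kappa^+,\kappa)$-free, then it is often $\kappa$-free.
\end{prop}

\begin{proof}
In either case $X$ is the colimit of a $\kappa$-directed diagram $(V_p,v_{pp'})_{p\in P}$ of $\kappa^+$-presentable objects whose $\kappa$-chains have free colimits. Choose isomorphisms $V_p\cong FU_p$. Put $\E_p=\pres_\kappa\A/U_p$, and let $\B_0$ be the full subcategory on the objects $FA$ with $A\in\pres_\kappa\A$.

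The diagram $\E_p\to\A\to\B$ has colimit $V_p$. Its restriction to any filtered subcategory has a colimit, because $F$ preserves filtered colimits. So Lemma \ref{size} applies with $\eta=\kappa$ and gives a set $z_p$. The functor $\pi_p:\E_p\to\B_0/V_p$ is absorbing, by Lemmas \ref{raise} and \ref{absorb}. Lemma \ref{trace} now shows that
\begin{equation}\label{fibre}
V_p\text{ is the colimit of the projection from }(\B_0/V_p)\cap N
\end{equation}
for every model $N$ with $z_p,\pi_p\in N$ and $\kappa+1\subseteq N$.

Let $\D$ have as objects the pairs $(p,b)$, where $p\in P$ and $b:B\to V_p$ with $B\in\B_0$. For $p\leq p'$, a morphism $(p,b)\to(p',b')$ is a map $u:B\to B'$ with $b'u=v_{pp'}b$; there are no other morphisms. Put $D(p,b)=B$. The category $\D$ is $\kappa$-filtered, since $P$ and all $\B_0/V_p$ are. A cocone on $D$ induces a map out of each $V_p$, and the morphisms $(p,b)\to(p',v_{pp'}b)$ force these maps to be compatible. So cocones on $D$ correspond to cocones on $(V_p)_{p\in P}$, and $D$ has colimit $X$.

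Given $\sigma$, choose a smooth chain of models $(N_\alpha)_{\alpha<\kappa}$ of size less than $\kappa$, with $N_\alpha\cap\kappa\in\kappa$ and $N_\alpha\in N_{\alpha+1}$. Let $N_0$ contain $\kappa$, $\sigma$, $\D$, the diagram $(V_p)$ and the family $(z_p,\pi_p)_{p\in P}$. Let $N$ be the union, so that $\kappa+1\subseteq N$. Put $S_\alpha=\D\cap N_\alpha$. Then $\sigma(S_\alpha)$ belongs to $N_{\alpha+1}$ and has size less than $\kappa$, so $\sigma(S_\alpha)\subseteq S_{\alpha+1}$.

By \eqref{fibre} and the argument just used for $\D$, cocones on the restriction of $D$ to $\D\cap N=\bigcup_\alpha S_\alpha$ correspond to cocones on $(V_p)_{p\in P\cap N}$. Each $P\cap N_\alpha$ has an upper bound $p_\alpha\in N_{\alpha+1}$. The sequence $(p_\alpha)$ is weakly increasing and cofinal in $P\cap N$. Hence $D[\D\cap N]=\colim_\alpha V_{p_\alpha}$ exists and is free.
\end{proof}

\begin{prop}\label{strategy}
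Let $\kappa\geq\mu$. If $F$-structures extend along morphisms and $X$ is often $\kappa$-free, then $X$ has a $\kappa$-strategy.
\end{prop}

\begin{proof}
Let $D:\D\to\B$ be as in the definition. A position is an $S\in\sub_\kappa\D$ such that $D[S]$ exists and is free. A challenge to $S$ is any $R\in\sub_\kappa\D$. An answer is a position $S'\supseteq S\cup R$ such that $D[S]\to D[S']$ is free.

Suppose that alternative (2) of Lemma \ref{rank} holds. Let $\sigma(S)$ contain a cocone in $\D$ on the inclusion of $S$, and let it contain $\tau(S)$ if $S$ is a position. Let $(S_\alpha)$ be a chain obtained from $\sigma$, with union $S_*$. Then $S_*$ is $\kappa$-filtered, and $Y=D[S_*]$ is isomorphic to some $FU$. Let $\E=\pres_\kappa\A/U$, with projection $E:\E\to\A$. Let $\B_0$ be the full subcategory on the values of $D$ and $FE$. Lemma \ref{absorb} gives absorbing functors
\[ S_*\longrightarrow\B_0/Y\longleftarrow\E . \]
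Choose models $M_0\subseteq M_1\subseteq\cdots$ of size less than $\kappa$, containing these functors and the chain $(S_\alpha)$, such that the $\alpha_n=M_n\cap\kappa$ are strictly increasing ordinals. They are limit ordinals, so $S_*\cap M_n=\bigcup_{\alpha<\alpha_n}S_\alpha=S_{\alpha_n}$. By Lemma \ref{trace}, applied to both functors, $D[S_{\alpha_n}]$ exists and
\[ D[S_{\alpha_n}]\cong F\big(E[\E\cap M_n]\big), \]
naturally in $n$. So every $S_{\alpha_n}$ is a position and every $D[S_{\alpha_n}]\to D[S_{\alpha_{n+1}}]$ is free. Since $\tau(S_{\alpha_n})\subseteq S_{\alpha_n+1}\subseteq S_{\alpha_{n+1}}$, this contradicts (2).

So we have a set $\Pi_\infty$ as in (1). Declare a morphism of $F/X$ to be a move if, for its codomain $(U,x)$, the map $x$ is isomorphic over $X$ to $D[S]\to X$ for some $S\in\Pi_\infty$. There are moves, for example suitable identities. Given such $(U,x)$ and $S$, identify $FU$ with $D[S]$, and let $\Gamma$ be a set of fewer than $\kappa$ $\kappa$-problems for $x$. A cocone from $S$ to an object $d$ of $\D$ induces $g:D[S]\to Dd$. By Lemma \ref{solve} with $W=X$, we can choose the cocone so that $g$ solves $\Gamma$. Let $R\in\sub_\kappa\D$ contain this cocone, and let $S'\in\Pi_\infty$ answer $R$. The map $D[S]\to D[S']$ factors through $g$ over $X$, so it solves $\Gamma$. It is also free, so the extension property lifts it to a move with domain $(U,x)$.
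\end{proof}

\subsection{Strategies from countable chains}
In this subsection $\B$ is $\mu$-accessible with filtered colimits, and the extension property is not assumed. Replacing $F$ by an isomorphic functor, we may suppose that it maps $\pres_\mu\A$ into $\pres_\mu\B$.

A small part of a basis of the colimit of a countable chain need not come from any term of the chain. We therefore change the functor, so that the player can announce a basis before she has said how it maps to $X$. A \textsl{tower} $Z$ consists of an object $U_Z\in\A$, a chain $Z_0\to Z_1\to\cdots$ in $\B$, and a colimit cocone from this chain to $Z_\omega:=FU_Z$. A morphism of towers is a morphism of $\A$ together with a morphism of chains, compatible with the cocones. The category $\T$ of towers has filtered colimits, computed componentwise. Let $\T_0$ be the full subcategory of towers with $U_Z\in\pres_\mu\A$ and $Z_n\in\pres_\mu\B$ for all $n$.

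The following lemma is a case of known results on pseudopullbacks (see \cite{RR}). A direct proof is short.

\begin{lemma}\label{towers}
The objects of $\T_0$ are $\mu$-presentable in $\T$, and every tower is a $\mu$-directed colimit of them.
\end{lemma}

\begin{proof}
The set $\hom(Z,Z')$ is a countable limit of the sets $\hom(U_Z,U_{Z'})$ and $\hom(Z_n,Z'_m)$, where $n<\omega$ and $m\leq\omega$. Countable limits of sets commute with $\mu$-filtered colimits, which gives the first claim.

Fix a tower $Z$. Let $\Lambda$ be the poset of models of size less than $\mu$ that contain the categories $\pres_\mu\A/U_Z$ and $\pres_\mu\B/Z_n$, $n\leq\omega$, and the evident functors between them. It is $\mu$-directed and closed under unions of countable chains. For $M\in\Lambda$ let $U^M$ and $Z_n^M$ be the colimits over the intersections of these categories with $M$. They are $\mu$-presentable, they take unions of countable chains in $\Lambda$ to colimits, and their colimits over $\Lambda$ are $U_Z$ and $Z_n$. By Lemmas \ref{absorb} and \ref{trace}, $Z^M_\omega\cong FU^M$ naturally in $M$.

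Put $L^M=\colim_{n<\omega}Z_n^M$. The natural maps $\zeta^M:L^M\to Z^M_\omega$ induce an isomorphism of the colimits over $\Lambda$. Their domains and codomains are $\mu$-presentable. So for each $M$ there are $M'\supseteq M$ and $t:Z^M_\omega\to L^{M'}$ such that $t\zeta^M$ and $\zeta^{M'}t$ are the transition maps. Iterate this $\omega$ times and let $M''$ be the union of the models obtained. The maps $t$ induce an inverse of $\zeta^{M''}$. Thus cofinally many $M\in\Lambda$ define towers isomorphic to objects of $\T_0$, and $Z$ is their colimit.
\end{proof}

Regard $\omega+1$ as a poset, and define
\[ G:\T\times(\omega+1)\to\B,\qquad G(Z,n)=Z_n . \]
We call $n$ the \textsl{level} of $(Z,n)$. Every object of $\omega+1$ is $\mu$-presentable, as $\mu$ is uncountable. The functor $G$ preserves filtered colimits in each variable, hence in both together. By Lemma \ref{towers}, $G$ is therefore $\mu$-admissible. It takes morphisms between objects of level $\omega$ to morphisms in the image of $F$. The word ``free'' continues to refer to $F$.

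\begin{prop}\label{unfold}
Let $\kappa\geq\mu$ and $\rho\geq\kappa+\card(\pres_\mu\A)+\card(\pres_\mu\B)$. If $X$ is $((2^\rho)^+,\omega)$-free, then $X$ has a $\kappa$-strategy with respect to $G$ in which every move leads from some level $n<\omega$ to level $n+1$.
\end{prop}

\begin{proof}
Put $\nu=(2^\rho)^+$. Let $(\iota_p:V_p\to X)_{p\in P}$ be the colimit cocone of a diagram as in Def.~\ref{kfree}. We begin by counting. The category $\T_0$ has at most $\rho^{\aleph_0}\leq2^\rho$ morphisms. So the colimits of directed diagrams in $\T_0$ of size less than $\kappa$ have a set $\Z$ of representatives of size at most $2^\rho$. As in Lemma \ref{raise}, every tower is a $\kappa$-directed colimit of members of $\Z$. We claim that
\begin{equation}\label{count}
\card\hom(Z_n,V_p)\leq2^\rho\qquad(Z\in\Z,\ n<\omega,\ p\in P).
\end{equation}
Write $V_p$ as a $\mu$-directed colimit of objects of $\pres_\mu\B$. Since $(2^\rho)^{<\mu}=2^\rho$, every set of at most $2^\rho$ indices lies in a $\mu$-directed set of at most $2^\rho$ indices. Being $\nu$-presentable, $V_p$ is a retract of the colimit over one such set. Hence $\card\hom(B,V_p)\leq2^\rho$ for all $B\in\pres_\mu\B$. As $Z_n$ is a colimit of fewer than $\kappa$ such objects $B$, \eqref{count} follows.

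A position is a triple $(Z,n,x)$ with $Z\in\Z$, $n<\omega$ and $x:Z_n\to X$. A challenge to it is a set of fewer than $\kappa$ $\kappa$-problems for $x$. An answer is a position $(Z',n+1,x')$ that receives a morphism of $G/X$ from $(Z,n,x)$ solving these problems. If alternative (1) of Lemma \ref{rank} holds, the morphisms between members of $\Pi_\infty$ that raise the level by one form the required strategy. So suppose that (2) holds.

Choose $p_0\leq p_1\leq\cdots$ in $P$ such that, for every $Z\in\Z$ and every $y:Z_n\to V_{p_n}$,
\begin{equation}\label{closed}
Z_n\xrightarrow{y}V_{p_n}\longrightarrow V_{p_{n+1}}\quad\text{solves}\quad\tau(Z,n,\iota_{p_n}y).
\end{equation}
This is possible: Lemma \ref{solve} deals with each pair $(Z,y)$, there are at most $2^\rho$ pairs, and $P$ is $\nu$-directed.

The colimit of $(V_{p_n})_{n<\omega}$ is free, so there is a tower $Y$ with $Y_n=V_{p_n}$ for $n<\omega$. Write it as a $\kappa$-directed colimit $(y^q:Z^q\to Y)_{q\in Q}$ of members of $\Z$, and consider the positions $s(q,n)=(Z^q,n,\iota_{p_n}y^q_n)$. By \eqref{closed}, the composite
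\[ Z^q_n\longrightarrow Z^q_{n+1}\longrightarrow\colim_{q'}Z^{q'}_{n+1}=V_{p_{n+1}} \]
solves $\tau(s(q,n))$. By Lemma \ref{solve}, so does $Z^q_n\to Z^{q'}_{n+1}$ for some $q'\geq q$. Thus each $\tau(s(q,n))$ has an answer of the form $s(q',n+1)$. Iterating, we contradict (2).
\end{proof}

\section{The smooth chain}
\subsection{Playing all the games at once}
Let $\lambda>\mu$ be singular and $\theta=\cf\lambda$. Fix a continuous increasing sequence of cardinals $(\lambda_i)_{i\leq\theta}$ with $\theta+\mu<\lambda_0$ and $\lambda_\theta=\lambda$. Suppose that $X$ is the colimit of a $\mu$-filtered diagram of $\mu$-presentable objects. Put $\A_0=\pres_\mu\A$, and let $\B_0$ be the full subcategory on the objects of that diagram and the objects $FA$, $A\in\A_0$. Let $\C=\B_0/X$, with projection $C:\C\to\B$. By Lemma \ref{absorb}, $\C$ is filtered and $X=\colim C$.

\begin{prop}\label{chain}
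Suppose that $X$ has a $\kappa$-strategy for unboundedly many $\kappa<\lambda$, and let $z$ be any set. There is a smooth chain of models $(N_i)_{i\leq\theta}$, with $z\in N_0$, $\card N_i=\lambda_i$ and $\lambda+1\subseteq N_\theta$, such that the colimits
\[ X_i=C[\C\cap N_i]\qquad(i<\theta) \]
exist and form a smooth chain whose links are in the image of $F$, up to isomorphism.

When this is applied to the functor $G$ and the strategies of Prop.~\ref{unfold}, the links come from morphisms between objects of level $\omega$.
\end{prop}

\begin{proof}
\textsl{The parameters.} Call a problem \textsl{basic} if its objects $B,B'$ lie in $\B_0$. The basic problems for a given morphism form a set. For each $i<\theta$ take a $\kappa$-strategy with $\kappa>\lambda_{i+1}$. Starting from the codomain of one move and closing off in $\omega$ steps, we obtain a non-empty set $\U_i$ of objects of $F/X$ and a function $s_i$ with the following property. If $(U,x)\in\U_i$ and $\Gamma$ is a set of at most $\lambda_{i+1}$ basic problems for $x$, then $s_i(U,x,\Gamma)$ is a move from $(U,x)$ to a member of $\U_i$ that solves $\Gamma$.

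Let $\A_1\subseteq\A$ be a small full subcategory containing $\A_0$ and all objects $U$ that occur in the sets $\U_i$. Let $\B_1\subseteq\B$ be a small full subcategory containing $\B_0$, $X$ and $F\A_1$. Let $z^*$ be the tuple consisting of $z$, $\lambda$, $\A_0$, $\B_0$, $X$, the functor $F:\A_1\to\B_1$ and the family $(\U_i,s_i)_{i<\theta}$.

\textsl{The models.} By recursion on $n<\omega$ define $\bar N_n=(N_{i,n})_{i\leq\theta}$, letting $N_{i,n}$ be the Skolem hull in $(H(\chi),\in,<^*)$ of
\[ \lambda_i\cup\{z^*,\bar N_0,\dots,\bar N_{n-1}\}. \]
These models increase in both indices, and $\card N_{i,n}=\lambda_i$. Since $\theta<\lambda_0$,
\begin{equation}\label{member}
N_{i,n}\in N_{0,n+1}\qquad\text{for all }i\leq\theta,\ n<\omega .
\end{equation}
Put $N_i=\bigcup_nN_{i,n}$. This is the Skolem hull of $\lambda_i$ together with a set that does not depend on $i$. So the chain $(N_i)$ is smooth, and $\lambda+1\subseteq N_\theta$. Consequently $(X_i)$ is smooth, once its terms are known to exist.

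\textsl{The play.} Fix $i<\theta$. Choose $(U_0,x_0)\in\U_i\cap N_{0,0}$. Given $(U_n,x_n)\in\U_i\cap N_{0,n}$, let $\Gamma_n$ be the set of basic problems for $x_n$ that belong to $N_{i+1,n}$, and let
\[ f_n=s_i(U_n,x_n,\Gamma_n):(U_n,x_n)\to(U_{n+1},x_{n+1}). \]
By \eqref{member}, $\Gamma_n$ belongs to $N_{0,n+1}$, and therefore so do $f_n$ and its codomain. For $n\leq m$, the composite $f_{nm}:U_n\to U_m$ belongs to $N_{0,m}$.

Let $\E$ have as objects the pairs $(n,a)$, where $a:A\to U_n$ and $A\in\A_0$. For $n\leq m$, a morphism $(n,a)\to(m,a')$ is a map $h:A\to A'$ with $a'h=f_{nm}a$; there are no other morphisms. Define
\[ E:\E\to\A,\quad E(n,a)=A,\qquad\pi:\E\to\C,\quad\pi(n,a)=x_n\circ Fa , \]
so that $C\pi=FE$. Let $\E^m$ be the full subcategory on the pairs with $n\leq m$. It is filtered, because $\A_0/U_m$ is. Both $\E^m$ and $\pi|_{\E^m}$ are definable from $z^*$ and a finite part of the play, so they belong to $N_0$. Hence, for $j\in\{i,i+1\}$, the category $\E_j=\bigcup_m(\E^m\cap N_j)$ is filtered, and $\pi$ restricts to a functor
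\[ \pi_j:\E_j\to\C\cap N_j . \]

\textsl{The functor $\pi_j$ is absorbing.} Let $e=(n,a)\in\E_j$, and let $u:\pi e\to c$ be a morphism of $\C\cap N_j$, where $c:B'\to X$. Choose $m\geq n$ with $a,u,c\in N_{j,m}$. The basic problem $(F(f_{nm}a),u,c)$ for $x_m$ belongs to $N_{j,m}\subseteq N_{i+1,m}$, hence to $\Gamma_m$. Put $a_1=f_{n,m+1}a$. As $f_m$ solves the problem, there is $v_0:B'\to FU_{m+1}$ with
\[ v_0u=Fa_1,\qquad x_{m+1}v_0=c . \]
So $u$ is a morphism $Fa_1\to v_0$ of $\B_0/FU_{m+1}$. By Lemma \ref{absorb}(b) the functor $\A_0/U_{m+1}\to\B_0/FU_{m+1}$ is absorbing. We obtain an object $a':A'\to U_{m+1}$, a morphism $h:a_1\to a'$ and a map $v:B'\to FA'$ with $Fa'\circ v=v_0$ and $vu=Fh$. Put $e'=(m+1,a')$. Then $h:e\to e'$ is a morphism of $\E^{m+1}$, $v:c\to\pi e'$ is a morphism of $\C$, and $vu=\pi h$. The existence of such $e',h,v$ is a statement about $\E^{m+1}$, $\pi|_{\E^{m+1}}$, $\C$, $e$ and $u$, all of which belong to $N_j$. So $e',h,v$ can be found in $N_j$.

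\textsl{Conclusion.} By Lemma \ref{absorb}(a), $\pi_j$ is final. The filtered colimit $W_j=E[\E_j]$ exists in $\A$ and is preserved by $F$. Therefore $X_j$ exists, and $\pi_j$ induces an isomorphism $FW_j\to X_j$. As $\pi_i$ is a restriction of $\pi_{i+1}$, these isomorphisms identify $X_i\to X_{i+1}$ with the image of $W_i\to W_{i+1}$.

For the last assertion of the proposition, note that in that case $U_n$ has finite level at least $n$. Some object of $\A_0/U_n$ has a domain of the same level as $U_n$, and by elementarity there is one in $N_0$. So the diagrams defining $W_i$ and $W_{i+1}$ contain objects of arbitrarily large finite level, and both colimits have level $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{raise}, (a) implies (b) and (c). Assume (b) or (c). By Prop.~\ref{often}, $X$ is often $\kappa$-free for unboundedly many $\kappa<\lambda$. Lemma \ref{raise} allows us to replace $\mu$ by one of these cardinals, so we may assume that $X$ is a $\mu$-filtered colimit of $\mu$-presentable objects. By Prop.~\ref{strategy}, Prop.~\ref{chain} applies. For any $z$, the resulting chain $(X_i)$ has a free colimit by Lemma \ref{smooth}. That is, $C[\C\cap N_\theta]$ exists and is free.

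If $z$ is a subcategory of $\C$ of size at most $\lambda$, then it is contained in $\C\cap N_\theta$. So $C$ satisfies the hypotheses of Lemma \ref{size} with $\eta=\lambda$. Apply Prop.~\ref{chain} once more, to the set $z$ provided by that lemma. Then $X=C[\C\cap N_\theta]$, which is free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{countable}]
By \eqref{bound} and Prop.~\ref{unfold}, $X$ has a level-raising $\kappa$-strategy with respect to $G$ for all $\kappa$ with $\mu\leq\kappa<\lambda$. Apply Prop.~\ref{chain} to $G$. The links of $(X_i)$ come from morphisms of level $\omega$, so they are free. Since $\B$ has filtered colimits, Lemma \ref{size} applies to $C$ with $\eta=\lambda$. For the set $z$ that it provides, $\colim_iX_i=C[\C\cap N_\theta]=X$. The last statement of the theorem follows from Lemma \ref{smooth}.
\end{proof}

\begin{remark}
The first proof shows that conditions (a)--(c) are also equivalent to $X$ being often $\kappa$-free for unboundedly many $\kappa<\lambda$. The size of $X$ enters only in its last paragraph. An object of any size that satisfies (b) or (c) is a $\lambda^+$-directed colimit of free $\lambda^+$-presentable objects.
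\end{remark}

\subsection{Comparison with earlier work, and examples}\label{compare}
In \cite[1.6]{BR}, $\B$ is finitely accessible and $X$ has presentability rank $\lambda^+$, where $\lambda$ is singular. The cardinal $\lambda$ exceeds the rank of accessibility of $F$, so $F$ is $\mu$-admissible for some $\mu<\lambda$. It also exceeds the size $\card(\fp\B)$ of the category of finitely presentable objects. For all large regular $\kappa<\lambda$, one is given a family of free subobjects of $X$. Its $\kappa$-presentable members are cofinal among the $\kappa$-presentable subobjects, and it contains the colimits of directed systems of at most $\kappa$ such members. For $\kappa>\card(\fp\B)$, the L\"owenheim--Skolem theorem shows that $X$ is the $\kappa$-directed colimit of its $\kappa$-presentable subobjects (compare \cite[4.4]{BR}). So $X$ is $(\kappa,\kappa)$-free, and \cite[1.6]{BR} is a case of Theorem \ref{main}.

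That unboundedly many $\kappa$ suffice is implicit in the proofs in \cite{BR} and \cite{S2}, and we claim no novelty for it. Shelah's axioms for pairs of sets in \cite{S2} form a different framework, which we do not claim to subsume.

The extension of \cite[1.6]{BR} given in \cite[4.5]{BR} needs a faithful functor from $\B$ to a presheaf category that preserves filtered colimits. Taking disjoint unions would give such a functor into sets. By \cite{LRV} there is none on Hilbert spaces and linear isometries, hence none on Banach spaces and linear isometries. For Theorem \ref{main} this is no obstacle.

\begin{example}\label{banach}
Let $k$ be a complete valued field, archimedean or not. Let $\B$ be the category of Banach spaces over $k$ and linear isometric embeddings. Filtered colimits are completed unions, and $\aleph_1$-filtered ones are plain unions. The \textsl{rank} of a space is the least size of a subset with dense span. A space of rank less than $\kappa$ is $\kappa$-presentable: under an embedding into a $\kappa$-directed union such a subset lands in one term, and that term is closed.

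Let $\A$ be the category of sets and injections, and $FJ=c_0(J,k)$. This functor is $\aleph_1$-admissible. We have $F(J\sqcup K)=FJ\oplus FK$ with the maximum norm, so an isomorphism $FJ'\to FJ$ extends by the identity of $FK$. Thus $F$-structures extend along morphisms, and Theorem \ref{main} applies at every singular cardinal. For real or complex scalars the same holds for $J\mapsto\ell_p(J)$, $1\leq p<\infty$.
\end{example}

For non-archimedean $k$, the free objects of this example are the spaces with an orthonormal Schauder basis. Mihara \cite{M} proves compactness theorems for this notion under weak and strong compactness assumptions on the rank. We obtain the singular case.

\begin{cor}
Let $X$ be a Banach space of singular rank over a complete non-archimedean field. If all closed subspaces of smaller rank have orthonormal Schauder bases, then so does $X$.
\end{cor}

\begin{proof}
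For each $\kappa$ below the rank of $X$, the closed subspaces of rank at most $\kappa$ show that $X$ is $(\kappa^+,\kappa)$-free.
\end{proof}

\begin{example}
Let $\B$ be the category of unital $C^*$-algebras and unital embeddings. Let $\A$ be the category of families $(n_j)_{j\in J}$ of positive integers and injections preserving the labels, and let $F$ send a family to $\bigotimes_jM_{n_j}(\mathbb C)$. The reasoning of Example \ref{banach} applies, with tensor products in place of sums. Suppose that $X$ is generated by $\lambda$ elements, $\lambda$ singular. Suppose that for unboundedly many regular $\kappa<\lambda$ it has a cofinal family of $\kappa$-generated subalgebras, stable under closures of unions of $\kappa$-chains, all of which are tensor products of matrix algebras. Then $X$ is a tensor product of matrix algebras.
\end{example}

\begin{example}
Let $R$ be a ring, $\lambda>\card R$ a singular strong limit cardinal and $X$ an $R$-module of size $\lambda$. Suppose that for all large $\eta<\lambda$ there is a family of free submodules of size $\eta$, cofinal among the subsets of that size and closed under unions of \textsl{countable} chains. Then $X$ is free. This is Theorem \ref{countable} for the free module functor on sets and injections, with $\mu=\aleph_1$.
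\end{example}

Our last example shows that the long chains in Theorem \ref{main} are needed. It uses representatives modulo eventual equality, a device familiar from infinite hat problems \cite{HT}.

\begin{example}\label{sharp}
Let $\eta$ be an infinite cardinal, and let $\lambda$ be the supremum of regular cardinals $\eta<\nu_0<\nu_1<\cdots$. Let $X=\bigsqcup_{j<\omega}\nu_j$ and let $\B$ be the poset of subsets of $X$. It is locally finitely presentable, and its $\kappa$-presentable objects are the subsets of size less than $\kappa$. For $Y\subseteq X$ write $Y(j)\subseteq\nu_j$ for the $j$-th part, and put $s_Y(j)=\sup\{\xi+1\mid\xi\in Y(j)\}$. Call $Y$ \textsl{narrow} if, for all but finitely many $j$, $Y(j)$ has a cofinal subset of size at most $\eta$.

Choose one function from each class of functions $\omega\to\lambda$ modulo eventual equality. Let $r_Y$ be the chosen function that is eventually equal to $s_Y$, and let $e_Y$ be the finite set $\{j\mid s_Y(j)>r_Y(j)\}$. Let $\A$ be the poset of narrow sets, where $Y\preccurlyeq Y'$ means that
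\[ Y\subseteq Y',\qquad r_Y=r_{Y'},\qquad e_Y=e_{Y'} . \]
Let $F:\A\to\B$ be the inclusion. It is injective on objects and the isomorphisms of $\B$ are identities, so $F$-structures extend along morphisms.

Let $Y$ be the union of a $\preccurlyeq$-directed family $(Y_t)$ with common invariants $r$ and $e$. Then $s_Y(j)>r(j)$ exactly when $j\in e$. For a fixed $t$ we have $s_{Y_t}(j)=r(j)$ for almost all $j$, so $Y_t(j)$ is cofinal in $Y(j)$ for almost all $j$. Thus $Y$ is narrow and has the invariants $r$ and $e$. So $\A$ has directed colimits and $F$ preserves them.

Every narrow $Y$ has a subset $Y_0$ of size at most $\eta$ such that $Y_0(j)$ is cofinal in $Y(j)$ for almost all $j$, and $s_{Y_0}(j)>r_Y(j)$ for $j\in e_Y$. All sets between $Y_0$ and $Y$ are narrow and have the invariants of $Y$. It follows that $\A$ is $\eta^+$-accessible, and that its $\eta^+$-presentable objects are the sets of size at most $\eta$. Hence $F$ is $\eta^+$-admissible.

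The set $X$ is not narrow, so it is not free. Now let $\eta<\kappa<\lambda$. Let $P$ consist of the sets $Y$ of size less than $\kappa$ such that $Y(j)$ has a cofinal subset of size at most $\eta$ whenever $\nu_j\geq\kappa$. Every set of size less than $\kappa$ lies in a member of $P$: add an upper bound in each such part. The members of $P$ are narrow, and $P$ is closed under unions of at most $\eta$ members. So $X$ is $(\kappa,\delta)$-free for all regular $\delta\leq\eta$ and all regular $\kappa$ with $\eta<\kappa<\lambda$.
\end{example}

In this example $\lambda$ can be a strong limit cardinal, so \eqref{bound} cannot be weakened to $\mu<\lambda$ in Theorem \ref{countable}. We do not know whether the strong limit assumption can be dropped when \eqref{bound} is kept.

\section{Cellular objects}
Let $\B$ be cocomplete and $I$ a set of morphisms with $\mu$-presentable domains and codomains. A morphism is \textsl{$I$-cellular} if it is the composite of a smooth chain whose links are pushouts of members of $I$; isomorphisms are included. An object $X$ is $I$-cellular if $0\to X$ is. Define \textsl{$(\kappa,\delta)$-cellular} objects as in Def.~\ref{kfree}, with ``$I$-cellular'' in place of ``free''.

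As in \cite[\S5]{BR}, the bases will be well-founded diagrams. This idea goes back to Lurie \cite[A.1.5]{L} and to Makkai, Rosick\'y and Vok\v r\'\i nek \cite{MRV}. We use a variant with one index for each cell, for which the extension property can be checked directly.

Fix a small full subcategory $\B_I$ of $\mu$-presentable objects that contains the domains and codomains of $I$ and is closed, up to isomorphism, under colimits of diagrams of size less than $\mu$. A \textsl{complex} is a functor $D:K\to\B_I$ on a well-founded poset such that, for each $k\in K$,
\begin{itemize}
\item[-] the set $K_{<k}=\{l\mid l<k\}$ has size less than $\mu$;
\item[-] the map $D[K_{<k}]\to Dk$ is a pushout of a member of $I$.
\end{itemize}
A morphism $(K,D)\to(K',D')$ is an isomorphism $m$ of $K$ onto a downward closed subset of $K'$ such that $D'm=D$. Let $\A$ be the category of complexes, and put $F(K,D)=D[K]$, the colimit in $\B$.

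\begin{prop}\label{complexes}
The functor $F$ is $\mu$-admissible, the free objects are the $I$-cellular ones, and $F$-structures extend along morphisms.
\end{prop}

\begin{proof}
Filtered colimits in $\A$ are given by unions of posets, and $F$ preserves them. Complexes of size less than $\mu$ are $\mu$-presentable, and they form a set up to isomorphism. Since $\mu$ is regular, every complex is the $\mu$-directed union of its restrictions to downward closed sets of size less than $\mu$. So $\A$ is $\mu$-accessible, and its $\mu$-presentable objects are exactly the complexes of size less than $\mu$. Their colimits are $\mu$-presentable.

Suppose that $L\subseteq K$ is downward closed, $k\notin L$ and $K_{<k}\subseteq L$. Comparing cocones shows that
\begin{equation}\label{push}
D[L\cup\{k\}]=D[L]\sqcup_{D[K_{<k}]}Dk .
\end{equation}
Adding the elements of $K\setminus L$ one at a time, along a well-ordering that extends the order of $K$, we see that $D[L]\to D[K]$ is $I$-cellular for each downward closed $L$. So free morphisms are $I$-cellular. Taking $L=\varnothing$, so are free objects.

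Conversely, let $U=(K,D)$ be a complex and let $g:FU\to Y$ be $I$-cellular. We claim that there are $f:U\to U'$ and an isomorphism $j:FU'\to Y$ with $j\circ Ff=g$. Argue by induction along the chain defining $g$, taking unions at limit stages. It remains to treat a pushout of a member $A\to B$ of $I$ along a map $a:A\to D[K]$. As $A$ is $\mu$-presentable, $a$ factors through $D[L]$ for a downward closed $L$ of size less than $\mu$. Adjoin to $K$ a new maximal element $k$ whose set of predecessors is $L$, and let $Dk\in\B_I$ be a pushout $D[L]\sqcup_AB$. This is a complex, and by \eqref{push} its colimit is $D[K]\sqcup_AB$. The claim follows.

Applied to the empty complex, the claim shows that $I$-cellular objects are free. Applied to $gi$, where $g$ is a free morphism and $i$ is an isomorphism from some $FU$ to its domain, it gives the extension property.
\end{proof}

\begin{thm}\label{cellular}
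Let $\B$ be a cocomplete category and $I$ a set of morphisms between $\mu$-presentable objects. Let $\lambda>\mu$ be singular and let $X$ be $\lambda^+$-presentable. Then $X$ is $I$-cellular in each of the following cases.
\begin{itemize}
\item[(i)] $X$ is $(\kappa,\kappa)$-cellular or $(\kappa^+,\kappa)$-cellular for unboundedly many regular $\kappa<\lambda$.
\item[(ii)] $\B$ is locally $\mu$-presentable, $\lambda>\card(\pres_\mu\B)$ is a strong limit cardinal, and $X$ is $((2^\rho)^+,\omega)$-cellular for unboundedly many $\rho<\lambda$.
\end{itemize}
\end{thm}

\begin{proof}
Case (i) follows from Prop.~\ref{complexes} and Theorem \ref{main}. In case (ii) take $\B_I=\pres_\mu\B$. Then $\card(\pres_\mu\A)\leq(\mu+\card(\pres_\mu\B))^\mu<\lambda$, so Theorem \ref{countable} applies.
\end{proof}

\begin{cor}
If $\B$ is locally $\mu$-presentable, Theorem \ref{cellular} remains true when ``$I$-cellular object'' is replaced throughout by ``retract of an $I$-cellular object''. In particular, it holds for the cofibrant objects of any combinatorial model category, at all sufficiently large singular cardinals.
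\end{cor}

\begin{proof}
Let $I'$ be a representative set of those retracts of $I$-cellular morphisms that have $\mu$-presentable domain and codomain. Since $\mu$ is uncountable, \cite[Theorem B.1]{MRV} says that the retracts of $I$-cellular morphisms are exactly the $I'$-cellular morphisms. Apply Theorem \ref{cellular} to $I'$.
\end{proof}

\begin{example}
Cellular topological spaces are the first example in \cite[\S5]{BR}, but they fall outside the cellular theorem proved there. The $\Delta$-generated spaces form a locally presentable category \cite{FR}, which contains the spheres and discs and is closed under colimits of spaces. So Theorem \ref{cellular} applies to cellular spaces, with presentability measured in that category.
\end{example}

\begin{example}
Theorem \ref{cellular}(i) also applies to morphisms. For any $Y\in\B$ the category $Y/\B$ is cocomplete, and $Y\sqcup A$ is $\mu$-presentable in it whenever $A$ is $\mu$-presentable in $\B$. Its cellular objects with respect to the maps $Y\sqcup i$, $i\in I$, are the $I$-cellular morphisms with domain $Y$. The condition on the singular cardinal is still $\lambda>\mu$, however large $Y$ may be.
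\end{example}

\begin{remark}
The statement of \cite[5.9]{BR} bounds only the domains of the generating morphisms. Its proof also uses a bound on the codomains, and one is needed. In the category of graphs, let $I$ consist of the maps $0\to H$, where $H$ ranges over representatives of the graphs of size less than $\lambda$. The complete graph on $\lambda$ vertices is connected, so it is not $I$-cellular, although all its smaller subgraphs are. With the codomains bounded, \cite[5.9]{BR} is the special case of Theorem \ref{cellular}(i) in which $\B$ is locally finitely presentable and the diagrams consist of subobjects.
\end{remark}

\end{document}
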